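\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Weighted Paley-Wiener spaces and the general Painlev\'e~VI transcendent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
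Burnol obtained solutions of the sixth Painlev\'e equation as quotients of the
Krein coefficients ($\mu$-functions) of Paley-Wiener spaces with $n$ prescribed
zeros in arithmetic progression. His solutions depend on an integer and a real
number. We replace the prescribed zeros by a weight. Products of Gamma
functions then give a one-parameter family of solutions for every equation in a
real form of the four-parameter Painlev\'e~VI family. Weights built from
${}_3F_2(1)$ series free the second constant of integration, and give an open
set of all the solutions in this real form. Conversely, among pairs of
asymptotically equal weights with power growth, only these two families produce
the underlying non-linear system.
\end{abstract}

\section{Introduction and summary of results}

Let $w$ be a non-negative function on the imaginary axis and let $x>0$. We
denote by $PW_x(w)$ the space of entire functions $f(s)$ of exponential type at
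most $x$ such that
\[
 \|f\|^2=\frac1{2\pi}\int_\RR|f(it)|^2\,w(it)\,dt<\infty .
\]
The usual variable is $z=is$, and we write $f^*(s)=\overline{f(-\bar s)}$. For
the weights considered below, $PW_x(w)$ is a Hilbert space with reproducing
kernel
\begin{equation}\label{eq:K}
 \cK_\zeta(s)=\frac{\overline{\cE(\zeta)}\cE(s)-\overline{\cF(\zeta)}\cF(s)}
 {\bar\zeta+s},\qquad \cF=\cE^* .
\end{equation}
When $\cE$ is normalized by its behaviour as $s\to+\infty$, the vector
$(\cE,\cF)^T$ solves a Krein system
\begin{equation}\label{eq:krein}
 \frac{d}{dx}\Psi=(sJ+Q)\Psi,\qquad
 J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
 Q=\begin{pmatrix}0&\mu(x)\\ \overline{\mu(x)}&0\end{pmatrix}.
\end{equation}
Following \cite{Burnol} we call $\mu$ the $\mu$-function of $w$, and we put
$a=e^{-x}$, $b=a^2$. Primes denote $d/dx$ and dots denote $d/db$.

For $n,\Theta\in\CC$ let $P_{VI}(n,\Theta)$ be the equation
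\begin{multline*}
 \ddot q=\frac12\Big(\frac1q+\frac1{q-1}+\frac1{q-b}\Big)\dot q^2
 -\Big(\frac1b+\frac1{b-1}+\frac1{q-b}\Big)\dot q\\
 +\frac{q(q-1)(q-b)}{b^2(b-1)^2}\Big(\alpha+\frac{\beta b}{q^2}
 +\frac{\gamma(b-1)}{(q-1)^2}+\frac{\delta b(b-1)}{(q-b)^2}\Big)
\end{multline*}
with
\begin{equation}\label{eq:param}
 (\alpha,\beta,\gamma,\delta)=\Big(\frac{(\bar\Theta-1)^2}2,\;
 -\frac{\Theta^2}2,\;\frac{n^2}2,\;\frac{1-\bar n^2}2\Big).
\end{equation}
These equations depend on four real parameters. They make up a real form of the
full Painlev\'e~VI family.

Prescribing $n$ zeros in arithmetic progression amounts to taking the weight
$|(s+r)(s+r+1)\cdots(s+r+n-1)|^2$, with $r=\frac{\nu+1}2$ real. The main
theorem of Burnol \cite{Burnol} states that $a\mu_{\nu+1}/\mu_\nu$ then solves
$P_{VI}(n,\nu+n+1)$. This gives one solution for each equation on a countable
union of curves in the parameter space. We ask how much of the general solution
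of the general equation can be obtained from such spaces. There are three
results, which are assembled in Theorem~\ref{thm:main}.

First, \emph{every} equation $P_{VI}(n,\Theta)$ occurs. For instance, let
$\re p>0$, $\re r<\half$, $c\in\CC$, and
\[
 w=\left|\frac{\Gamma(p+s)\,\Gamma(1-\bar r+s)}
 {\Gamma(c+s)\,\Gamma(1-\bar c+s)}\right|^2 .
\]
Let $\tilde\mu$ belong to the weight in which $p,r,c$ are increased by $\half$.
Apart from degenerate cases, $a\tilde\mu/\mu$ solves
$P_{VI}(p-r,\bar p+\bar r+c-\bar c)$. The real part of $c$ does not enter the
equation. Two variants of this weight cover the remaining values of $p$ and
$r$.

Second, both constants of integration can be made free. This needs weights that
are real parts of quotients of ${}_3F_2(1)$ series. The resulting solutions
depend on six real parameters, and no holomorphic relation ties their Cauchy
data to $\alpha,\beta,\gamma,\delta$.

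Third, there is a converse. In all these examples the two Krein systems are
linked by a Darboux transformation that shifts $s$ by $\half$. We show that
among pairs of asymptotically equal weights of positive order there are no
other examples.

Determinantal formulas are not available here. We construct the functions $\cE$
by Marchenko's method \cite{AM}, and we detect the link by a difference
equation for the Weyl functions. The passage from periodic chains of Darboux
transformations to Painlev\'e~VI goes back to Adler \cite{Adler}; see also
\cite{WH}. Weights whose Stieltjes transforms obey linear or Riccati equations
are the subject of Laguerre's method for orthogonal polynomials, which leads to
Painlev\'e equations in \cite{Biane} and \cite{RW}. The work closest to ours
after \cite{Burnol} is that of Biane \cite{Biane}. He treats quotients of two
$q$-Gamma functions on the circle, and he attributes to Burnol the case $c=r$,
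with $p>r$ real, of the weight above. We claim no priority for that case.

\section{Structure functions for weights with power behaviour}

\begin{definition}
A \emph{weight of order} $\ell\in\RR$ is a function $w$ which is holomorphic in
a region $|\re s|<\eta(1+|\im s|)$, is non-negative on $i\RR$, and satisfies in
this region
\[
 w(s)=C^2e^{\pm\pi\theta}(\mp is)^{2\ell}\big(1+O(|s|^{-\eta})\big)
 \qquad(\im s\to\pm\infty),
\]
for some $\eta>0$, $C>0$ and $\theta\in\RR$. We put $d=\ell-i\theta$.
\end{definition}

We decrease $\eta$ whenever convenient. A tilde marks the objects attached to a
second weight $\tilde w$.

Let $s_1,\dots,s_k$ be the zeros of $w$ on $i\RR$, counted with half their
multiplicity. Put $g_0=C(s+1)^{d-k}\prod(s-s_j)$ and
\[
 g(s)=g_0(s)\exp\Big(\frac1{2\pi}\int_\RR
 \log\frac{w(it)}{|g_0(it)|^2}\;\frac{dt}{s-it}\Big)\qquad(\re s>0).
\]
The path of integration can be moved. Hence $g$ continues to
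$\re s>-\eta(1+|\im s|)$, and $g\sim Cs^d$ there. It has no zero in $\re s>0$,
and $gg^*=w$.

A \emph{Weyl function} of $w$ is a function $m$, holomorphic and of polynomial
growth on $\re s\geq0$, such that $m+m^*=w$ on $i\RR$. For $k$ large, one
choice is
\begin{equation}\label{eq:m}
 m(s)=\frac{(1-s^2)^k}{2\pi}\int_\RR\frac{w(it)}{(1+t^2)^k}\,\frac{dt}{s-it}.
\end{equation}

For vectors we put $(\Psi_1,\Psi_2)^\#=(\Psi_2^*,\Psi_1^*)$. For matrices
$T^\#$ is defined by $(T\Psi)^\#=T^\#\Psi^\#$. The system \eqref{eq:krein} is
invariant under $\#$.

\begin{proposition}\label{prop:frame}
Let $w$ be a weight and $x>0$. There is a unique pair of $\CC^2$-valued
functions $\varphi=(\cE,\cF)^T$ and $\chi$ with the following properties.
\begin{enumerate}
\item[(i)] $\varphi$ is entire and $\varphi^\#=\varphi$; $\chi$ is holomorphic
on $\re s\geq0$; $\det(\varphi,\chi)=1$; and $\chi+\chi^\#=w\varphi$ on $i\RR$.
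\item[(ii)] The matrix $M=(g\varphi,\chi/g)\,e^{-sxJ}$ is bounded for
$\re s\geq0$ and $|s|$ large, and $M=I+M_1/s+O(s^{-2})$ as $s\to+\infty$.
\end{enumerate}
The reproducing kernel of $PW_x(w)$ is \eqref{eq:K}. Both $\varphi$ and $\chi$
solve \eqref{eq:krein}, with $\mu=-2(M_1)_{12}$.
\end{proposition}

\begin{proof}
\emph{Existence when $w>0$ on $i\RR$.} Let $S=g/g^*$. It is bounded in
$|\re s|<\eta(1+|\im s|)$ and unimodular on $i\RR$. Let $\cC$ be the contour
$\re s=\frac\eta2(1+|\im s|)$, oriented upwards, and put
\[
 \Omega(u)=\frac1{2\pi i}\int_\cC S(s)e^{-su}\,ds\qquad(u>0).
\]
This function is smooth, and it decays exponentially together with its
derivatives. Let $\Omega_x$ be the Hilbert-Schmidt operator on $L^2(0,\infty)$
with kernel $\Omega(2x+u+u')$.

Write $\hat k$ for the Laplace transform of $k$. Moving $\cC$ to $i\RR$ shows
that $\Omega_xk$ represents the projection of $Se^{-2sx}\hat k$ on the Hardy
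space $H^2_-$ of the left half-plane. So $\|\Omega_x\|\leq1$. If equality held,
some $k\neq0$ would satisfy $g\hat ke^{-2sx}\in g^*H^2_-$. The left side is the
Laplace transform of a tempered distribution supported in $[2x,\infty)$. The
elements of the right side correspond to supports in $(-\infty,0]$. This is
impossible, so $\|\Omega_x\|<1$.

With $e_1,e_2$ the standard basis, the Marchenko equation
\begin{equation}\label{eq:mar}
 (\bar k_2,\bar k_1)^T+\Omega(2x+\cdot)\,e_2+\Omega_x(k_1,k_2)^T=0
\end{equation}
therefore has a unique solution $k=(k_1,k_2)^T$. It is smooth in $(x,u)$, and
its derivatives decay exponentially in $u$. Put $\psi=e^{-sx}(e_2+\hat k)$ and,
for $s$ to the right of $\cC$,
\[
 f(s)=e_1+\frac1{2\pi i}\int_\cC
 \frac{S(\zeta)e^{-\zeta x}\psi(\zeta)}{s-\zeta}\,d\zeta .
\]
For $s\in i\RR$ we have $1/(s-\zeta)=-\int_0^\infty e^{(s-\zeta)u}du$, so by
\eqref{eq:mar} the same expression equals $e^{-sx}\psi^\#(s)$. Adding the jump
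across $\cC$, we find that $f$ continues to a bounded function on $\re s\geq0$,
with $e^{sx}f=\psi^\#+S\psi$ on $i\RR$.

Set $\varphi=e^{sx}f/g$ and $\chi=g\psi$. On $i\RR$ we have
$\varphi=\psi^\#/g+\psi/g^*$. Hence $\varphi=\varphi^\#$ there, $\varphi$ is
entire, and $w\varphi=\chi+\chi^\#$. The matrix $M=(f,e_2+\hat k)$ satisfies
(ii). Its determinant is bounded and is real on $i\RR$, so it equals $1$.
Finally $M'=O(|s|)$, and the expansion in (ii) can be differentiated in $x$.

\emph{The kernel.} We use only (i) and (ii). They show that
$\cK_\zeta\in PW_x(w)$. If $f\in PW_x(w)$, the Paley-Wiener theorem puts
$f\chi$ in the Hardy space of the right half-plane and $f\chi^\#$ in $H^2_-$.
For $\re\zeta>0$, Cauchy's formula gives
\[
 (\cK_\zeta,f)=\frac1{2\pi}\int_\RR
 \frac{\det\big(\varphi(\zeta),(\chi+\chi^\#)(it)\big)}{\zeta-it}\,f(it)\,dt
 =f(\zeta).
\]
This extends to all $\zeta$ by analyticity. The resulting bounds on point
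evaluations show that $PW_x(w)$ is complete.

\emph{Zeros on $i\RR$.} Let $w=-(s-s_0)^2w_1$ with $s_0\in i\RR$, and suppose
that $(\varphi_1,\chi_1)$ has been constructed for $w_1$. Some element of
$PW_x(w_1)$ does not vanish at $s_0$, because zeros can be divided out. So
$\det(\varphi_1,\partial_s\varphi_1)(s_0)=-\cK_{s_0}(s_0)\neq0$. Define a
nilpotent matrix $\cN$ by
\[
 \cN\varphi_1(s_0)=0,\qquad \cN\,\partial_s\varphi_1(s_0)=-\varphi_1(s_0).
\]
Then $\cN^\#=-\cN$. The matrix $R=J(s-s_0+\cN)$ satisfies $R^\#=R$ and
$\det R=-(s-s_0)^2$. The pair $\varphi=R\varphi_1/(s-s_0)^2$, $\chi=-R\chi_1$
satisfies (i) and (ii), with the same control of $x$-derivatives. Existence
follows by induction.

\emph{Uniqueness and the Krein system.} Choose a Weyl function and put
\begin{equation}\label{eq:Y}
 Y=(\varphi,\ \chi-m\varphi).
\end{equation}
By (i) the second column changes sign under $\#$ on $i\RR$. Thus $Y$ is entire,
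$\det Y=1$, and
\begin{equation}\label{eq:Ybound}
 \|Y(s)\|\leq C_x(1+|s|)^ke^{x|\re s|},
\end{equation}
with $k$ independent of $x$. If $Y_0$ comes from another pair, then $YY_0^{-1}$
is $\#$-invariant, bounded by (ii), and tends to $I$ as $s\to+\infty$. So it
equals $I$. In the same way $Y'Y^{-1}=M'M^{-1}+sMJM^{-1}$ is entire,
$\#$-invariant and $O(|s|)$. So it equals $sJ+[M_1,J]$.
\end{proof}

\begin{remark}
The function $\cE$ is singled out by \eqref{eq:K} together with
$\cE\sim e^{sx}/g$ and $\cF/\cE\to0$ as $s\to+\infty$. For polynomial weights
this is the normalization of \cite{Burnol}. Multiplying $w$ by a positive
constant does not change $\mu$. When $w>0$ on $i\RR$, equation \eqref{eq:mar}
gives
\[
 \overline{\mu(x)}=2\,\big[(I-\Omega_x\Omega_x^\dagger)^{-1}
 \Omega(2x+\cdot)\big](0).
\]
\end{remark}

\begin{lemma}\label{lem:L}
Let $w,\tilde w$ be weights and $h\in\RR$. Let $T(x,s)$ be a matrix polynomial
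of degree at most one in $s$, which maps solutions of \eqref{eq:krein} for
$(\mu,s)$ to solutions for $(\tilde\mu,s+h)$. Then
$L(s)=\tilde Y(s+h)^{-1}T(s)Y(s)$ is a polynomial independent of $x$. Moreover
\begin{equation}\label{eq:L21}
 L_{21}=\det\big(\tilde\varphi(s+h),T\varphi(s)\big),
\end{equation}
and for $\re s\geq\max(0,-h)$
\[
 T\chi(s)=(L_{21}m+L_{22})(s)\;\tilde\chi(s+h).
\]
\end{lemma}

\begin{proof}
The matrix $L$ is independent of $x$ because $TY$ and $\tilde Y(s+h)$ solve the
same system. Letting $x\to0$ in \eqref{eq:Ybound} shows that $L$ has
exponential type zero. It has polynomial growth on $i\RR$, so it is a
polynomial. Formula \eqref{eq:L21} is immediate.

The function $\det(\tilde\chi(s+h),T\chi(s))$ is also independent of $x$. It is
$O((1+|s|)^ke^{-2x\re s})$ for every $x$, with $k$ fixed. By the
Phragm\'en-Lindel\"of principle it vanishes. Since $\chi=Y(m,1)^T$, the last
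formula follows.
\end{proof}

\begin{corollary}\label{cor:unique}
(a) If $\mu\equiv0$, then $1/w$ is a polynomial.

(b) If $\ell+\tilde\ell>0$ and $\tilde\mu=e^{2i\tau}\mu$ with $\tau$ a real
constant, then $\tilde w/w$ is constant and $e^{2i\tau}=1$.
\end{corollary}

\begin{proof}
(a) Take $h=0$, $T=I$ and $\tilde w=1$, so that
$\tilde\varphi=(e^{sx},e^{-sx})^T$ and $\tilde\chi=e^{-sx}e_2$. The lemma gives
$\cE=Pe^{sx}$ with $P$ a polynomial, and $\chi=e^{-sx}e_2/P$. By (i),
$w=1/(PP^*)$.

(b) Take $h=0$ and $T=e^{i\tau J}$. By \eqref{eq:L21}, $L_{21}\to0$ along
$i\RR$, so $L_{21}=0$. As $\det L=1$, there is a constant $\xi$ with
$T\varphi=\xi\tilde\varphi$ and $T\chi=\tilde\chi/\xi$. It is real because
$T^\#=T$. Then (i) gives $\tilde w=\xi^2w$, and (ii) gives
$e^{i\tau}=\xi/|\xi|$.
\end{proof}

\section{Linked Krein systems and the Painlev\'e~VI equation}

\begin{definition}
Two weights $w,\tilde w$ are \emph{linked with sign} $\varepsilon=\pm1$ if
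there is a smooth matrix $N(x)$, $x>0$, such that
\begin{equation}\label{eq:T}
 T=\diag(e^{x/2},\varepsilon e^{-x/2})\,(s+N)
\end{equation}
maps solutions of \eqref{eq:krein} for $(\mu,s)$ to solutions for
$(\tilde\mu,s+\half)$.
\end{definition}

Put $\hat\mu=\varepsilon a\tilde\mu$, and let $\hat Q$ be the off-diagonal
matrix with $\hat Q_{12}=\hat\mu$ and $\hat Q_{21}=\overline{\hat\mu}/b$. The
condition reads $N'=(sJ+\hat Q)(s+N)-(s+N)(sJ+Q)$. The terms in $s$ give
$2N_{12}=\mu-\hat\mu$ and $2b\bar N_{21}=\hat\mu-b\mu$. So the condition is
equivalent to
\begin{equation}\label{eq:sys}
 N'=\hat QN-NQ,\qquad
 \mu=\frac{2(N_{12}+b\bar N_{21})}{1-b},\qquad
 \hat\mu=\frac{2b(N_{12}+\bar N_{21})}{1-b}.
\end{equation}
This is a real-analytic differential system on $M_2(\CC)\simeq\RR^8$. It is
invariant under the \emph{rotations} $N\mapsto e^{i\tau J}Ne^{-i\tau J}$, which
multiply $\mu$ and $\hat\mu$ by $e^{2i\tau}$.

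\begin{theorem}\label{thm:pvi}
Let $N$ solve \eqref{eq:sys}. Its eigenvalues $p,r$ and the number
$\Theta=N_{11}+\bar N_{22}$ are constant. If neither $\mu$ nor $\hat\mu$
vanishes identically, then $q=\hat\mu/\mu$ solves $P_{VI}(p-r,\Theta)$.
Moreover $p,r,\Theta$ and $q$ determine $N$ up to rotation.
\end{theorem}

\begin{proof}
Write $A=N_{11}$ and $D=N_{22}$. The system gives
\begin{equation}\label{eq:entries}
\begin{gathered}
 A'=-D'=\half\big(|\hat\mu|^2/b-|\mu|^2\big),\\
 N_{12}'=D\hat\mu-A\mu,\qquad \bar N_{21}'=\bar A\hat\mu/b-\bar D\mu .
\end{gathered}
\end{equation}
Hence $\tr N$ and $\Theta$ are constant. So is $\det N$, because $Q$ and
$\hat Q$ are traceless. Put $n=p-r$ and $\Theta=\rho+i\vartheta$. Then
$\rho=\re(p+r)$, $A-D=y+i\vartheta$ with $y$ real, and
\[
 U:=N_{12}N_{21}=\tfrac14\big(n^2-(y+i\vartheta)^2\big).
\]
If $N_{12}$ or $N_{21}$ vanished identically, $A$ would be constant, so that
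$|\hat\mu|=a|\mu|$. Together with $\hat\mu=\mu$ or $\hat\mu=b\mu$, this would
force $\mu\equiv0$. We may therefore put
\begin{equation}\label{eq:Z}
 Z=-\frac{b\bar N_{21}}{N_{12}}=-\frac{b\,\bar U}{|N_{12}|^2}.
\end{equation}
Then
\[
 \mu=2N_{12}\frac{1-Z}{1-b},\qquad \hat\mu=2N_{12}\frac{b-Z}{1-b},\qquad
 q=\frac{Z-b}{Z-1}.
\]
Insert these values in \eqref{eq:entries}. We use
$Z'/Z=-2+\bar N_{21}'/\bar N_{21}-N_{12}'/N_{12}$, and
$(1-b)y'=4|N_{12}|^2(|Z|^2/b-1)$, and $d/dx=-2b\,d/db$. The result is
\begin{align}
 b(1-b)\,\dot Z/Z&=Z(y+i\vartheta)+\frac bZ(y-i\vartheta)-(1+b)y+(1-b)(1-\rho),
 \label{eq:Zdot}\\
 2b(1-b)\,\dot y&=4ZU-4b\bar U/Z .\notag
\end{align}
Regard $U$ and $\bar U$ as polynomials in $y$. These equations are
$\dot Z=Z\,\partial_y\cH$ and $\dot y=-Z\,\partial_Z\cH$, where
\[
 2b(1-b)\cH=-4ZU-4b\bar U/Z-(1+b)y^2+2(1-b)(1-\rho)y .
\]
Substitute $y=\bar n+i\vartheta-2ZP$ and put $H=-\cH/2$. Then
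$\dot Z=\partial_PH$ and $\dot P=-\partial_ZH$. Up to a function of $b$,
\begin{multline*}
 b(b-1)H=Z(Z-1)(Z-b)P^2+\tfrac14\big((k_0+k_1+k_b-1)^2-k_\infty^2\big)Z\\
 -\big(k_0(Z-1)(Z-b)+k_1Z(Z-b)+(k_b-1)Z(Z-1)\big)P,
\end{multline*}
with $(k_0,k_1,k_b,k_\infty)=(\bar n,1-\bar\Theta,\Theta,n)$.

We now use two standard facts \cite{Okamoto}. For this Hamiltonian, $Z$ solves
the Painlev\'e~VI equation with parameters
$\half(k_\infty^2,-k_0^2,k_1^2,1-k_b^2)$. The substitution
$Z\mapsto(Z-b)/(Z-1)$ exchanges $k_0$ with $k_b$ and $k_1$ with $k_\infty$.
This gives \eqref{eq:param} for $q$.

Finally, $q$ determines $Z$. The coefficient of $y$ in \eqref{eq:Zdot} is
$(Z-1)(Z-b)/Z$, so $Z$ determines $y$. Then \eqref{eq:Z} gives $|N_{12}|$ and
$\bar N_{21}/N_{12}$, and \eqref{eq:entries} gives $N_{12}'/N_{12}$.
\end{proof}

\begin{remark}
The system $(VI_{\nu,n})$ of \cite{Burnol} corresponds to real $N$. In the
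variables $X,Y$ of that paper, $N_{12}=naX/(1+aXY)$ and $N_{21}=nY/(1+aXY)$.
\end{remark}

\section{A criterion in terms of Weyl functions}

From now on $\Delta(s)=(s+p)(s+r)$, so that
$\Delta^*(s)=(s-\bar p)(s-\bar r)$.

\begin{theorem}\label{thm:crit}
Let $w,\tilde w$ be weights, with Weyl functions $m,\tilde m$. They are linked
with sign $\varepsilon$ and eigenvalues $p,r$ if and only if there is a matrix
polynomial $L$ with $\det L=\varepsilon\Delta$ such that the functions
\[
 j_+=L_{21}m+L_{22},\qquad j_-=L_{22}^*-L_{21}^*m
\]
satisfy
\begin{subequations}\label{eq:crit}
\begin{align}
 L_{11}m+L_{12}&=j_+\,\tilde m(s+\half)&&(\re s\geq0),\label{eq:ca}\\
 L_{11}^*m-L_{12}^*&=j_-\,\tilde m(s-\half)&&(\re s\geq\half),\label{eq:cb}\\
 j_+\,\tilde g(s+\half)/g(s)&\sim\varepsilon s&&(s\to+\infty).\label{eq:cc}
\end{align}
\end{subequations}
In that case one can take $L=\tilde Y(s+\half)^{-1}TY(s)$. We then have
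$L_{21}=O(|s|^{1-\ell-\tilde\ell})$ and
\begin{equation}\label{eq:Theta}
 -\varepsilon\,\frac{j_+}{j_-}=1+\frac{\bar\Theta-\tilde d}{s}+o(1/s)
 \qquad(s\to+\infty).
\end{equation}
\end{theorem}

\begin{proof}
The relation $T=\tilde Y(s+\half)LY^{-1}$ is equivalent to
$T^\#=\tilde Y(s-\half)JL^*JY^{-1}$. Condition \eqref{eq:cb} is condition
\eqref{eq:ca} for the matrix $JL^*J$ and the shift $-\half$.

Suppose that the weights are linked. Apply Lemma~\ref{lem:L} to $T$ and to
$T^\#$. We obtain
\[
 T\chi=j_+\,\tilde\chi(s+\half),\qquad T^\#\chi=j_-\,\tilde\chi(s-\half),
\]
which are \eqref{eq:ca} and \eqref{eq:cb}. The bound on $L_{21}$ follows from
\eqref{eq:L21} on $i\RR$. Let $e=(M_1-\tilde M_1)_{22}$. The second components
of the two identities give, as $s\to+\infty$,
\begin{align*}
 j_+\,\tilde g(s+\half)/g(s)&=\varepsilon(s+N_{22}+e)+O(1/s),\\
 j_-\,\tilde g(s-\half)/g(s)&=-(s-\bar N_{11}+e)+O(1/s).
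\end{align*}
The first line contains \eqref{eq:cc}. By Cauchy's estimates,
$\tilde g(s+\half)/\tilde g(s-\half)=1+\tilde d/s+o(1/s)$. So the quotient of
the two lines is \eqref{eq:Theta}.

Conversely, let $L$ be given and put $T=\tilde Y(s+\half)LY^{-1}$. This matrix
is entire, and it maps solutions to solutions. By \eqref{eq:ca}, for
$\re s\geq0$,
\[
 T=\tilde M\begin{pmatrix}
 e^{x/2}(L_{11}-L_{21}\tilde m)\,g/\tilde g&0\\
 e^{-(2s+1/2)x}L_{21}\,g\tilde g&e^{-x/2}j_+\,\tilde g/g
 \end{pmatrix}M^{-1},
\]
where the objects with a tilde are evaluated at $s+\half$. So $T$ has
polynomial growth in $\re s\geq0$. The same argument for $T^\#$, using
\eqref{eq:cb}, gives polynomial growth in $\re s\leq-\half$. In the remaining
strip we use \eqref{eq:Ybound}. Therefore $T$ is a polynomial.

The two diagonal entries above have product $\varepsilon\Delta$. By
\eqref{eq:cc}, $T/s$ tends to $\diag(e^{x/2},\varepsilon e^{-x/2})$ as
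$s\to+\infty$. Hence $T$ has the form \eqref{eq:T}, and $\det(s+N)=\Delta$.
\end{proof}

\section{Gamma weights}

Define
\[
 G_p^+(s)=\Gamma(p+s)\Gamma(\bar p-s),\qquad
 G_p^-(s)=\Gamma(1-\bar p+s)\Gamma(1-p-s).
\]
These functions are positive on $i\RR$ away from their poles. For
$\sigma=\pm1$,
\begin{equation}\label{eq:Gshift}
 G^\sigma_{p+1/2}(s+\half)=\sigma\,(s+p)^\sigma\,G_p^\sigma(s).
\end{equation}
Given $p,r,c\in\CC$ and signs $\sigma,\sigma'$, put
\begin{equation}\label{eq:gamma}
 w(s)=G_p^\sigma(s)\,G_r^{\sigma'}(s)\,\sin\pi(c+s)\,\sin\pi(\bar c-s).
\end{equation}
Let $\tilde w$ be obtained by adding $\half$ to $p$, $r$ and $c$. Let
$\varepsilon=-\sigma\sigma'$. Let $L_{11}$ be the product of those factors
$s+p$, $s+r$ whose sign is $+$, and let $L_{22}=\varepsilon\Delta/L_{11}$. By
\eqref{eq:Gshift},
\begin{equation}\label{eq:V}
 V(s):=L_{11}(s)\,w(s)=L_{22}(s)\,\tilde w(s+\half).
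\end{equation}

\begin{definition}
We call $(w,\tilde w)$ a \emph{Gamma pair} if $w$ and $\tilde w$ have no pole
on $i\RR$ and $V$ has no pole in the strip $-\half\leq\re s\leq0$.
\end{definition}

This holds for every $c$ if each of $p,r$ has real part $>0$ when its sign is
$+$, and real part $<\half$ when its sign is $-$. For any $p$ and $r$ the signs
can be chosen in this way.

\begin{theorem}\label{thm:gamma}
A Gamma pair is linked with sign $\varepsilon$, with eigenvalues $p,r$, and
with $\Theta=\bar p+\bar r+c-\bar c$.
\end{theorem}

\begin{proof}
By Stirling's formula, $w$ and $\tilde w$ are weights with $C=\tilde C=\pi$,
$\theta=\tilde\theta=\im(2c-p-r)$, and
\begin{equation}\label{eq:orders}
 \ell=\sigma(\re p-\half)+\sigma'(\re r-\half),\qquad
 \tilde\ell=\ell+\half(\sigma+\sigma').
\end{equation}
Put $L_{21}=0$ and
\[
 L_{12}=\begin{cases}
 L_{22}\,\tilde m(s+\half)-L_{11}m(s),&\re s\geq0,\\
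 L_{22}\,\tilde m(s+\half)+L_{11}m^*(s)-V(s),&-\half\leq\re s\leq0,\\
 L_{11}m^*(s)-L_{22}\,\tilde m^*(s+\half),&\re s\leq-\half.
 \end{cases}
\]
By \eqref{eq:V} these expressions agree on the two boundary lines. So $L_{12}$
is entire and of polynomial growth, hence a polynomial. The first and third
expressions are \eqref{eq:ca} and \eqref{eq:cb}. Condition \eqref{eq:cc} holds
because $j_+=L_{22}$ has leading coefficient $\varepsilon$ and degree
$1+\ell-\tilde\ell$.

The coefficient of $1/s$ in $-\varepsilon L_{22}/L_{22}^*$ is real. So
\eqref{eq:Theta} gives $\im\Theta=\theta$. Finally $\re\Theta=\re(p+r)$.
\end{proof}

\section{Hypergeometric weights}

The parameters are now $p,r\in\CC$, $0<\ell<\half$ and $K\in\CC$. Put
\[
 \rho=\re(p+r),\qquad \lambda=\rho-\ell,\qquad \tilde\lambda=1-\rho-\ell .
\]
We shall solve the Riccati system
\begin{equation}\label{eq:ric}
 u(s)\big(v(s+\half)-\tilde\lambda\big)=\Delta(s),\qquad
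 \big(u(s)-\lambda\big)\,v(s-\half)=\Delta^*(s).
\end{equation}
It linearizes to the difference equation of the continuous Hahn polynomials,
taken at a degree $\omega$ which need not be an integer.

Let $e_\omega(s)=\Gamma(s+1-\bar p)/\Gamma(s+1-\bar p-\omega)$. For
$\omega\in\{\tilde\lambda,-\lambda\}$ and $j\in\{0,1\}$ define
\[
 H^j_\omega(s)=e_{\omega-j}(s)\;{}_3F_2\left(\begin{matrix}
 j-\omega,\ 1-\omega-p-\bar p,\ 1-\omega-r-\bar p\\
 2-2\omega-2\rho,\ s+1-\bar p-\omega+j\end{matrix}\,;1\right).
\]
The first lower parameter equals $2\ell$ or $2-2\ell$. These functions are
holomorphic for $\re s>\max(\re p,\re r)-1$.

\begin{lemma}\label{lem:H}
The functions $H^j_\omega$ are meromorphic in $\CC$ and satisfy
\begin{align*}
 H^0_\omega(s+1)-H^0_\omega(s)&=\omega H^1_\omega(s),\\
 \Delta(s)H^1_\omega(s)-\Delta^*(s)H^1_\omega(s-1)&=(\omega-1+2\rho)H^0_\omega(s).
\end{align*}
For $|\arg s|\leq\frac{3\pi}4$ we have $H^j_\omega=s^{\omega-j}(1+O(1/s))$,
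locally uniformly in the parameters.
\end{lemma}

\begin{proof}
We have $H^j_\omega=\sum_k(j-\omega)_k\,t_k\,e_{\omega-j-k}$. Here $t_k$ are
the Taylor coefficients of the Gauss function
\[
 F(\xi)={}_2F_1(1-\omega-p-\bar p,\,1-\omega-r-\bar p;\,2-2\omega-2\rho;\,\xi).
\]
For $\re s$ large, the two relations follow term by term from
$e_\omega(s+1)-e_\omega(s)=\omega e_{\omega-1}(s)$ and
\begin{multline*}
 \Delta(s)e_{\omega-1}(s)-\Delta^*(s)e_{\omega-1}(s-1)\\
 =(\omega-1+2\rho)e_\omega(s)+(\omega-1+p+\bar p)(\omega-1+r+\bar p)e_{\omega-1}(s).
\end{multline*}
They provide the meromorphic continuation. By Euler's beta integral,
\[
 H^j_\omega(s)=\frac1{\Gamma(j-\omega)}\int_0^\infty
 e^{-(s+1-\bar p)z}(1-e^{-z})^{j-\omega-1}F(1-e^{-z})\,dz .
\]
If the integral diverges at $0$, we first remove finitely many terms of $F$;
they contribute explicit Gamma quotients. The integrand continues to $\re z>0$,
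with at most exponential growth in closed subsectors. Rotating the path and
applying Watson's lemma gives the asymptotic formula.
\end{proof}

Put
\[
 h_0=H^0_{\tilde\lambda}-\frac{\tilde\lambda K}{1-2\ell}H^0_{-\lambda},\qquad
 h_1=H^1_{\tilde\lambda}+\frac{\lambda K}{1-2\ell}H^1_{-\lambda}.
\]
By the lemma,
\begin{equation}\label{eq:lin}
 h_0(s+1)-h_0(s)=\tilde\lambda h_1(s),\qquad
 \Delta(s)h_1(s)-\Delta^*(s)h_1(s-1)=\lambda h_0(s).
\end{equation}
It follows that
\begin{equation}\label{eq:uv}
 u(s)=\Delta(s)\frac{h_1(s)}{h_0(s)},\qquad
 v(s)=\frac{h_0(s+\half)}{h_1(s-\half)}
\end{equation}
solve \eqref{eq:ric}. Since $\lambda+\tilde\lambda=1-2\ell$, both $u-s$ and
$s-v$ equal $Ks^{2\ell}+O(1+|s|^{4\ell-1})$ as $s\to\infty$ in
$|\arg s|\leq\frac{2\pi}3$.

Assume that $|\arg(\kappa K)|<\frac\pi2-\pi\ell$ for a sign $\kappa=\pm1$, and
define
\begin{equation}\label{eq:hyp}
\begin{aligned}
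 m&=\kappa\,(u-s-\lambda/2),& w&=m+m^*,\\
 \tilde m&=\kappa\,(s+\tilde\lambda/2-v),& \tilde w&=\tilde m+\tilde m^*.
\end{aligned}
\end{equation}

\begin{definition}
We call $(w,\tilde w)$ a \emph{hypergeometric pair} if $m$ and $\tilde m$ have
no pole in $\re s\geq0$, and $w,\tilde w\geq0$ on $i\RR$.
\end{definition}

Then $w$ and $\tilde w$ are weights of order $\ell$, with the same $C$ and the
same $\theta$. The latter is given by
\begin{equation}\label{eq:thetaK}
 e^{2\pi\theta}=\re(Ke^{i\pi\ell})\big/\re(Ke^{-i\pi\ell}).
\end{equation}

\begin{theorem}\label{thm:hyp}
A hypergeometric pair is linked with sign $+1$, with eigenvalues $p,r$, and
with $\Theta=\rho+i\theta$.

Let $0<r<p<\half$ and let $K>0$ be small enough. Then all parameters in a
neighbourhood of $(p,r,p-r,K)$ in $\CC^2\times\RR\times\CC$ give hypergeometric
pairs.
\end{theorem}

\begin{proof}
When $L_{21}\neq0$ and $\det L=\Delta$, conditions \eqref{eq:ca} and
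\eqref{eq:cb} are equivalent to
\begin{equation}\label{eq:alt}
 j_+\big(L_{11}-L_{21}\tilde m(s+\half)\big)=\Delta,\qquad
 j_-\big(L_{11}^*+L_{21}^*\tilde m(s-\half)\big)=\Delta^* .
\end{equation}
Take
\begin{equation}\label{eq:Lhyp}
 L_{11}=s+\half(1-\tilde\lambda),\qquad L_{21}=\kappa,\qquad
 L_{22}=s+\half\lambda,
\end{equation}
and define $L_{12}$ by $\det L=\Delta$. Then $j_+=u$ and $j_-=\lambda-u$, and
\eqref{eq:alt} becomes \eqref{eq:ric}. Condition \eqref{eq:cc} is clear.
Formula \eqref{eq:Theta} gives $\bar\Theta=d+\lambda=\rho-i\theta$.

Now let $0<r<p<\half$, $\ell=p-r$ and $\kappa=1$. Then $\lambda=2r$ and
$\tilde\lambda=1-2p$. One of the series reduces to its first term:
$H^j_{\tilde\lambda}=\Gamma(s+1-p)/\Gamma(s+p+j)$. For $K=0$ this gives
$u=s+r$ and $v=s+\half-p$, that is, $m=\tilde m=0$. Since $u$ and $v$ are
M\"obius functions of $K$,
\begin{equation}\label{eq:pert}
 m=Km_0\,\frac{H^0_{\tilde\lambda}(s)}{h_0(s)},\qquad
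 \tilde m=K\tilde m_0\,\frac{H^1_{\tilde\lambda}(s-\half)}{h_1(s-\half)},
\end{equation}
where $m_0$ and $\tilde m_0$ are independent of $K$ and asymptotic to
$s^{2\ell}$. Differentiating \eqref{eq:ric} at $K=0$ gives
\[
 (s+p)m_0(s)=(s+r)\tilde m_0(s+\half),\qquad
 (s-p)m_0(s)=(s-r)\tilde m_0(s-\half).
\]
With the asymptotics, this forces
\[
 m_0=\frac{\Gamma(s+p)\Gamma(s+1-r)}{\Gamma(s+r)\Gamma(s+1-p)},\qquad
 \tilde m_0=\frac{\Gamma(s+\half+p)\Gamma(s+\half-r)}
 {\Gamma(s+\half+r)\Gamma(s+\half-p)}.
\]
The zeros and poles of $m_0$ are negative and they alternate, beginning with
the zero $-r$. By the product formula for $\Gamma$, $\arg m_0$ is an
alternating series with decreasing terms. So
$|\arg m_0|\leq|\arg(s+r)|<\frac\pi2$ on $\re s\geq0$. At infinity
$|\arg m_0|\leq\pi\ell+o(1)$. Hence $\sup|\arg m_0|<\frac\pi2$ on $\re s\geq0$.
The same holds for $\tilde m_0$, whose first zero is $p-\half$.

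The quotients $H^0_{-\lambda}/H^0_{\tilde\lambda}$ and
$H^1_{-\lambda}/H^1_{\tilde\lambda}$ are bounded on $\re s\geq0$ and on
$\re s\geq-\half$ respectively. So the last factors in \eqref{eq:pert} are
$1+O(K)$, uniformly. For small $K>0$ we conclude that, on $\re s\geq0$, the
functions $h_0(s)$, $h_1(s-\half)$, $m$, $\tilde m$ do not vanish, and that
$|\arg m|$ and $|\arg\tilde m|$ stay below a constant smaller than $\frac\pi2$.

Divide each of these four functions by the appropriate power of $s+1$. By
Lemma~\ref{lem:H} the quotients are jointly continuous in the parameters and in
$s$, including at $s=\infty$. So the same properties hold for all nearby
parameters.
\end{proof}

\begin{theorem}\label{thm:open}
Fix $x_0>0$. The matrices $N(x_0)$ of the hypergeometric pairs, together with
their rotations, contain a non-empty open subset of $M_2(\CC)$.
\end{theorem}

\begin{proof}
Let $(p,r,\ell,K)$ range over a small neighbourhood as in
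Theorem~\ref{thm:hyp}, and let $\tau$ range over a short interval. Consider the
map
\[
 (p,r,\ell,K,\tau)\longmapsto e^{i\tau J}N(x_0)e^{-i\tau J}
\]
from an open subset of $\RR^8$ to $\RR^8$. The weights are positive on $i\RR$
and their estimates are locally uniform. So $g$, $\Omega$, the solution of
\eqref{eq:mar}, and $T=\tilde Y(s+\half)LY^{-1}$ depend continuously on the
parameters. The map is therefore continuous.

Suppose that two points have the same image. They give the same solution of
\eqref{eq:sys}, hence the same $p$, $r$, $e^{2i\tau}\mu$ and
$e^{2i\tau}\tilde\mu$. By Corollary~\ref{cor:unique}(b) they have the same
$\tau$, and the second pair of weights is $(tw,\tilde t\tilde w)$ for some
constants $t,\tilde t>0$. Since $\tilde w/w\to1$ for both pairs, $t=\tilde t$.
Passing from the first pair to the second leaves $T$ unchanged and multiplies
\eqref{eq:L21} by $1/t$. But $L_{21}=1$ in both cases. So $t=1$, and $\ell$ and
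$K$ agree as well.

The map is thus injective. By invariance of domain its image is open.
\end{proof}

\section{There are no other linked pairs}

\begin{theorem}\label{thm:converse}
Let $w,\tilde w$ be linked with sign $\varepsilon$. The following statements
hold up to positive constant factors.
\begin{enumerate}
\item[(a)] If $\ell+\tilde\ell>1$, then $(w,\tilde w)$ is a Gamma pair.
\item[(b)] If $\ell>0$, $\varepsilon=1$ and $\tilde w/w\to1$ at $\pm i\infty$,
then $(w,\tilde w)$ is a Gamma pair or a hypergeometric pair.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be as in Theorem~\ref{thm:crit}. The bound on $L_{21}$ shows that it is
a constant. It also shows that $L_{21}=0$ when $\ell+\tilde\ell>1$.

\emph{Suppose that $L_{21}=0$.} Normalize the weights by $C=\tilde C$. By
\eqref{eq:cc}, $L_{11}$ and $\varepsilon L_{22}$ are monic, and their product
is $\Delta$. This defines the signs $\sigma,\sigma'$. The function
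\[
 V=L_{22}\,\tilde m(s+\half)+L_{11}m^*(s)-L_{12}
\]
is holomorphic and of polynomial growth on $-\half\leq\re s\leq0$. By
\eqref{eq:ca} and \eqref{eq:cb} it equals $L_{11}w$ on the right edge of this
strip and $L_{22}\tilde w(s+\half)$ on the left edge. So $w$ and $\tilde w$
continue meromorphically, and \eqref{eq:V} holds. Comparing signs at $i\infty$
gives $\varepsilon=-\sigma\sigma'$.

Put $\Pi=w/(G_p^\sigma G_r^{\sigma'})$ and
$\tilde\Pi=\tilde w/(G_{p+1/2}^\sigma G_{r+1/2}^{\sigma'})$. By
\eqref{eq:Gshift}, $\tilde\Pi(s+\half)=-\Pi(s)$. Applying $*$ gives
$\tilde\Pi(s-\half)=-\Pi(s)$. So $\Pi$ has period $1$.

The function $1/(L_{11}G_p^\sigma G_r^{\sigma'})$ is entire. Hence $\Pi$ has no
pole in $-\half\leq\re s\leq0$. By symmetry and periodicity it is entire. It is
$O(|s|^ke^{2\pi|\im s|})$ in vertical strips, so
\[
 \Pi(it)=c_+e^{2\pi t}+c_0+c_-e^{-2\pi t},\qquad
 \tilde\Pi(it)=c_+e^{2\pi t}-c_0+c_-e^{-2\pi t}.
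\]
The asymptotics of $w$ give $c_\pm>0$. Both functions are non-negative, so
$|c_0|\leq2\sqrt{c_+c_-}$. This says that $\Pi(it)$ is a positive multiple of
\[
 \half\big(\cosh2\pi(t+\im c)-\cos2\pi\re c\big)=|\sin\pi(c+it)|^2
\]
for some $c\in\CC$. We have a Gamma pair.

\emph{Suppose that $L_{21}=\kappa\neq0$.} We are then in case (b), with
$\ell\leq\half$, and $\kappa m+L_{22}\sim s$ as $s\to+\infty$. If $\ell=\half$,
formula \eqref{eq:m} with $k=1$ gives $\re m(s)\asymp-s\log s$. Then $m$ is not
a polynomial plus $O(s)$, which is a contradiction. So $\ell<\half$.

Define $K_0$ by $2\re(K_0e^{\pm i\pi\ell})=C^2e^{\pm\pi\theta}$. On $i\RR$ the
function $w-2\re K_0(s+1)^{2\ell}$ is $O(|s|^{2\ell-\eta})$. Adding its
once-subtracted Cauchy integral to $K_0(s+1)^{2\ell}$ gives a Weyl function
$m\sim K_0s^{2\ell}$. Choose $\tilde m$ in the same way. Then \eqref{eq:cc} and
\eqref{eq:alt} give $L_{22}=s+n_2$ and $L_{11}=s+n_1$ for some constants
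$n_1,n_2$. Formula \eqref{eq:Theta} reads
\[
 \frac{s+n_2+\kappa m}{s-\bar n_2+\bar\kappa m}
 =1+\frac{\bar\Theta-d}s+o(1/s).
\]
Since $m$ is unbounded, $\kappa$ is real. Taking real parts then gives
$2\re n_2=\rho-\ell=\lambda$.

Rescale the weights so that $\kappa=\pm1$. Add imaginary constants to $m$ and
$\tilde m$ so that $n_1$ and $n_2$ become real. Divide the two equations
\eqref{eq:alt} by one another and compare the terms in $1/s$. As
$\tilde m(s+\half)-\tilde m(s-\half)\to0$, we get $\lambda+2n_1=2\rho$, that
is, $2n_1=1-\tilde\lambda$. So $L$ is given by \eqref{eq:Lhyp}. The functions
$u,v$ defined from $m,\tilde m$ by \eqref{eq:hyp} therefore solve
\eqref{eq:ric}, and $u-s\sim Ks^{2\ell}$ with $K=\kappa K_0$.

Eliminating $v$ from \eqref{eq:ric} gives the projectivization of the linear
system \eqref{eq:lin}. Hence $u$ is given by \eqref{eq:uv}, with $K$ replaced
by the $1$-periodic function
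\[
 (1-2\ell)\,\frac{uH^0_{\tilde\lambda}-\Delta H^1_{\tilde\lambda}}
 {\lambda\Delta H^1_{-\lambda}+\tilde\lambda\,uH^0_{-\lambda}} .
\]
By Lemma~\ref{lem:H} this function tends to $K$ as $s\to+\infty$. So it equals
$K$, and we have a hypergeometric pair.
\end{proof}

\begin{remark}
Suppose that two polynomial weights of the same degree $2n>0$ are linked. By
(a), $w$ has the form \eqref{eq:gamma}, say with $(\sigma,\sigma')=(+,-)$. Far
to the left, the zeros of the sines must cancel the poles of the Gamma
functions. Thus $\{p,-\bar r\}\equiv\{c,-\bar c\}$ modulo $1$. It follows that
$p-r=n$, and that $w$ is a multiple of $|(s+r)\cdots(s+r+n-1)|^2$. So for
finitely many prescribed zeros, the arithmetic progressions of \cite{Burnol}
are the only source of a link, up to translation along the axis and reflection
of zeros in it.
\end{remark}

\section{Conclusion}

We can now state the main result.

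\begin{theorem}\label{thm:main}
Write $\mu,\tilde\mu$ for the $\mu$-functions of the spaces $PW_x(w)$ and
$PW_x(\tilde w)$, and let $a=e^{-x}$, $b=a^2$.
\begin{enumerate}
\item Let $n,\Theta\in\CC$ be arbitrary, and put $p=\half(\bar\Theta+n)$,
$r=\half(\bar\Theta-n)$. Let $\sigma=+1$ if $\re p>0$ and $\sigma=-1$
otherwise, and define $\sigma'$ from $r$ in the same way. For all
$c\in[0,\half]$, with at most two exceptions, the weights \eqref{eq:gamma} give
a solution
\[
 q=-\sigma\sigma'\,a\,\tilde\mu/\mu
\]
of $P_{VI}(n,\Theta)$ on $0<b<1$. Different values of $c$ give different
solutions.

\item Let $w=|\Gamma(p+s)/\Gamma(r+s)|^2$, and let $\tilde w$ be obtained by
adding $\half$ to $p$ and $r$. Assume that $\re p>0$ or that $p-r$ is a
positive integer. Assume also that neither $1/w$ nor $1/\tilde w$ is a
polynomial. Then $a\tilde\mu/\mu$ solves $P_{VI}(p-r,\bar p+r)$. Burnol's
theorem is the case $r=\frac{\nu+1}2$, $p=r+n$.

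\item For every hypergeometric pair, $q=a\tilde\mu/\mu$ solves
$P_{VI}(p-r,\re(p+r)+i\theta)$, with $\theta$ given by \eqref{eq:thetaK}. For
each $b_0\in(0,1)$, the points
\[
 \big(\alpha,\beta,\gamma,\delta,q(b_0),\dot q(b_0)\big)\in\CC^6
\]
so obtained contain a totally real submanifold of dimension six. In particular,
no non-zero entire function on $\CC^6$ vanishes at all of them.

\item Let $w,\tilde w$ be weights of positive order with $\tilde w/w\to1$ at
$\pm i\infty$. Then $\mu$ and $\hat\mu=a\tilde\mu$ come from a solution of the
non-linear system \eqref{eq:sys} if and only if $(w,\tilde w)$ is, up to a
constant factor, a Gamma pair or a hypergeometric pair.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The choice of signs gives a Gamma pair, to which Theorem~\ref{thm:gamma}
applies. Exclude the values $c\equiv p,r,-\bar p,-\bar r$ modulo $1$; at most
two of them lie in $[0,\half]$. Then $w(-c)=\tilde w(-c-\half)=0$. By
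Corollary~\ref{cor:unique}(a), neither $\mu$ nor $\tilde\mu$ vanishes
identically, and Theorem~\ref{thm:pvi} gives the equation.

By the same theorem, $q$ determines $\mu$ and $\tilde\mu$ up to a constant
phase. By \eqref{eq:orders}, one of $\ell,\tilde\ell$ is positive. So
Corollary~\ref{cor:unique}(b) shows that $q$ determines one of the two weights
up to a constant factor. This determines $c$.

2. Take $c=r$ and $(\sigma,\sigma')=(+,-)$ in \eqref{eq:gamma}. By the
reflection formula this is $\pi^2w$. Under either hypothesis we have a Gamma
pair, and we conclude as before.

3. Since $\ell>0$, neither $1/w$ nor $1/\tilde w$ is a polynomial. The equation
follows from Theorems~\ref{thm:hyp} and \ref{thm:pvi}.

Shrink the open set of Theorem~\ref{thm:open} so that none of $N_{12}$,
$N_{21}$, $\mu$, $\hat\mu$, $n$, $\Theta$, $\Theta-1$ vanishes at $b_0$. Put
$t=b_0/|N_{12}|^2$. Then $n,\Theta,y,t$, together with $\im\tr N$ and
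$\arg N_{12}$, are real local coordinates on $M_2(\CC)$. So $(n,\Theta,y,t)$
fills an open subset of $\CC^2\times\RR^2$. By \eqref{eq:Z}, $Z=-t\bar U$.

Now regard $n,\bar n,\Theta,\bar\Theta,y,t$ as independent complex variables.
Formulas \eqref{eq:param}, \eqref{eq:Z} and \eqref{eq:Zdot} define a
holomorphic map to $(\alpha,\beta,\gamma,\delta,q,\dot q)$. It is locally
invertible, because $\bar U\neq0$ and the coefficient of $y$ in \eqref{eq:Zdot}
is not zero. It therefore carries a small open piece of $\CC^2\times\RR^2$ onto
a totally real submanifold of dimension six.

4. This combines Theorems~\ref{thm:gamma}, \ref{thm:hyp} and
\ref{thm:converse}. For a Gamma pair, $\ell=\tilde\ell$ forces $\varepsilon=1$.
\end{proof}

\begin{remark}
The first and third statements cannot be enlarged by adding parameters to a
linked pair. By Theorem~\ref{thm:pvi}, a link always leads to an equation
\eqref{eq:param}, and all of these occur. By Theorem~\ref{thm:open}, the
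hypergeometric pairs already fill an open set of solutions of \eqref{eq:sys}.
\end{remark}

\begin{remark}
Fredholm determinants attached to Painlev\'e~VI are known in other settings.
Examples are the ${}_2F_1$ kernel \cite{BD} and the formula of Gavrylenko and
Lisovyy for the generic tau function \cite{GL}. A Hankel kernel built from
Gamma quotients, similar to our $\Omega$ for $\ell=0$, appears in \cite{BC}.
What is added here is the realization of the transcendents by Hilbert spaces
with explicit weights, and the classification of those weights.
\end{remark}

\begin{remark}
Three questions are not settled here. We have not classified the linked pairs
of order $\ell\leq0$. The parameter set of hypergeometric pairs is described by
a positivity condition and shown to have interior, but we do not give its
boundary in closed form. Finally, the converse concerns the system
\eqref{eq:sys}. It does not exclude that a quotient of $\mu$-functions might
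solve a Painlev\'e~VI equation for some other reason.
\end{remark}

\end{document}
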